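\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\Gamma^{\omega}}
\newcommand{\mc}{\mathcal}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Canonical models for limit groups]{Canonical models for limit groups over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a hyperbolic group, possibly with torsion. We attach to every $\Gamma$--limit group $L$ a canonical finite family of \emph{models}. These are $\Gamma$--limit groups that contain $L$ and are hyperbolic relative to virtually abelian subgroups. Every sufficiently injective homomorphism $L\to\Gamma$ extends to one of them, and a subgroup of finite index in $\Aut(L)$ extends to all of them. This strengthens a theorem of Groves and Wilton about modular automorphisms in the torsion-free case. We show by example that one model is not enough and that the finite index cannot be removed. The main step is to prove that every finitely generated subgroup of an ultrapower of $\Gamma$ lies in a finitely presented, relatively hyperbolic subgroup.
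\end{abstract}

\maketitle

The solutions of a system of equations over a hyperbolic group $\Gamma$ are governed by finitely many \emph{$\Gamma$--limit groups}, that is, finitely generated groups that are fully residually $\Gamma$. This was proved by Sela \cite{Sela} when $\Gamma$ is torsion-free, and by Reinfeldt and Weidmann \cite{RW} in general. These groups can be badly behaved. They include all finitely generated subgroups of $\Gamma$, so they need not even be finitely presented \cite{Rips}.

Groves and Wilton \cite[Theorem 0.1]{GW} found a remedy for torsion-free $\Gamma$. From a strict resolution of a freely indecomposable $\Gamma$--limit group $L$, they build a toral relatively hyperbolic $\Gamma$--limit group, called a model, which contains $L$ and to which the modular automorphisms of $L$ extend. The model depends on the resolution, and the modular group can be a small part of $\Aut(L)$. For instance, there are Kazhdan subgroups of torsion-free hyperbolic groups with infinite outer automorphism group \cite{OW}, and all their modular automorphisms are inner.

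In this paper we remove the hypotheses on $\Gamma$ and on $L$, and we replace the modular group by a subgroup of finite index in the whole automorphism group.

\begin{theorem}\label{t:main}
Let $\Gamma$ be any hyperbolic group and let $L$ be any $\Gamma$--limit group. There is a $\Gamma$--limit group $M$, which is one-ended if $L$ is, with the following properties.
\begin{enumerate}
\item There is an injection $\eta\co L\to M$.
\item $M$ is finitely presented, and is hyperbolic relative to finitely many finitely generated virtually abelian subgroups.
\item There are a subgroup $\Aut_0(L)$ of finite index in $\Aut(L)$ and a homomorphism $\Phi\co\Aut_0(L)\to\Aut(M)$ such that
\[\Phi(\alpha)\circ\eta=\eta\circ\alpha\qquad\text{for all }\alpha\in\Aut_0(L).\]
\item If $\Gamma$ is torsion-free then $\Mod(L)\le\Aut_0(L)$. If in addition $L$ is one-ended, then $\Phi(\Mod(L))\le\Mod(M)$.
\end{enumerate}
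\end{theorem}

Our construction uses no resolution. It produces a finite family of groups characterized by a universal property (Theorem \ref{t:universal}).

\begin{theorem}\label{t:family}
To every $\Gamma$--limit group $L$ there is canonically associated a finite family of embeddings $\eta_i\co L\to M_i$ into $\Gamma$--limit groups, each satisfying items (1)--(3) above. The family is permuted by $\Aut(L)$. There is a finite set $F\subseteq L\smallsetminus\{1\}$ such that every homomorphism $L\to\Gamma$ that kills no element of $F$ extends to some $M_i$.
\end{theorem}

The statement one would most like is that a single model carries all of these homomorphisms and all of $\Aut(L)$. It is false, even without torsion and even if relative hyperbolicity is weakened to finite presentability.

\begin{theorem}\label{t:sharp}
For every finite group $Q$ there are a torsion-free hyperbolic group $\Gamma$, a finitely generated one-ended subgroup $L\le\Gamma$ and an injection $q\mapsto\theta_q$ of $Q$ into $\Aut(L)$ such that, for every embedding of $L$ in a finitely presented $\Gamma$--limit group $M$:
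\begin{enumerate}
\item no $\theta_q$ with $q\neq1$ extends to an endomorphism of $M$; and
\item at most one of the injections $\theta_q\co L\to\Gamma$ extends to $M$.
\end{enumerate}
\end{theorem}

All three theorems rest on the following fact about a non-principal ultrapower $\U$, whose finitely generated subgroups are exactly the $\Gamma$--limit groups.

\begin{theorem}\label{t:ultra}
Every finitely generated subgroup of $\U$ is contained in a finitely presented subgroup of $\U$ that is hyperbolic relative to finitely many finitely generated virtually abelian subgroups.
\end{theorem}

The subgroup in question is easy to describe when $\Gamma$ is torsion-free. Whenever the given group meets a conjugate of $\Gamma$ in a non-abelian subgroup, we adjoin that conjugate, and we repeat. The work lies in showing that this process stops. Since everything takes place inside $\U$, we never have to prove that an amalgam is a $\Gamma$--limit group. This matters when there is torsion, because $\Gamma$--limit groups are then not even closed under free products \cite{Andre}. Nor can torsion be avoided by passing to finite index: by \cite{KW}, the non-residually finite hyperbolic group announced in \cite{OAI} yields one that is not virtually torsion-free.

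Besides \cite{GW}, the closest earlier work is as follows. Kharlampovich and Myasnikov \cite{KM} embed limit groups over a toral relatively hyperbolic group in iterated extensions of centralizers, which gives items (1) and (2) of Theorem \ref{t:main} for torsion-free $\Gamma$. In the presence of torsion, Heil \cite{Heil} embeds $\Gamma$--limit groups in completions of resolutions, and Andr\'e \cite{Andre} shows that a finitely generated group satisfying the $\forall\exists$--theory of a subgroup of a hyperbolic group embeds in some hyperbolic group. To our knowledge, item (3) and Theorems \ref{t:family}--\ref{t:ultra} are new even for torsion-free $\Gamma$. Several ideas in the proofs are borrowed. Adjoining conjugates of $\Gamma$ replaces the quasiconvex enclosures of \cite{GW}. The passage to a minimal counterexample is adapted from Sela's proof of the descending chain condition \cite{Sela}. Aligning JSJ decompositions along a sequence of groups is in the spirit of Louder \cite{Louder}, and the use of von Neumann dimension to control splittings over finite groups goes back to Linnell \cite{Linnell}.

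The paper is organized as follows. Section \ref{s:example} contains the example for Theorem \ref{t:sharp}, and Section \ref{s:prelim} collects the results that we quote. In Section \ref{s:hulls} we define the hull of a subgroup of $\U$. In Section \ref{s:chains} we show that splittings stabilize as conjugates of $\Gamma$ are adjoined, and in Section \ref{s:finite} we deduce Theorem \ref{t:ultra}. Theorems \ref{t:main} and \ref{t:family} are proved in Sections \ref{s:models} and \ref{s:mod}.

\section{An example with no symmetric model}\label{s:example}

The idea is to build a symmetric group $L$ in such a way that any finitely presented $\Gamma$--limit group containing it must acquire an asymmetric relation. As in \cite[Lemma 1.1]{GW}, rigidity is forced by gluing rigid groups along a free subgroup. The proof uses Theorem \ref{t:short} and Corollary \ref{c:H2} below, and nothing later depends on this section.

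\begin{example}\label{ex}
The Rips construction \cite{Rips}, applied to $\Z=\langle t\rangle$, gives a torsion-free hyperbolic group $G$ with an aspherical $C'(1/6)$ presentation on three generators $a,b,t$ and four relators. The subgroup $N=\langle a,b\rangle$ is normal and non-abelian, and $G/N=\Z$. The chain complex of the infinite cyclic cover of the presentation complex has ranks $1,3,4$ over $\Q[t^{\pm1}]$, so $H_2(N;\Q)$ is infinite-dimensional.

Let $g=t$ and $g'=ta^l$, with $l$ so large that $g$ and $g'$ have different translation lengths. Both map to a generator of $G/N$, so $\langle g\rangle$ and $\langle g'\rangle$ are non-conjugate maximal cyclic subgroups. Hence
\[B=\langle G,\ s_q\ (q\in Q)\mid s_1gs_1^{-1}=g'\rangle\]
is hyperbolic \cite{BF92}, of cohomological dimension two. By Britton's lemma, the subgroup $B_0=\langle N,\ s_q\ (q\in Q)\rangle$ is the free product of $N$ with the free group on the $s_q$. Let $\theta_r\in\Aut(B_0)$ fix $N$ pointwise and send each $s_q$ to $s_{rq}$. For large $p$, the elements $a^p$, $b^p$ and $s_q^p$ $(q\in Q)$ freely generate a quasiconvex subgroup $E$ of $B$, and $E$ is preserved by every $\theta_r$.

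Let $R$ be the fundamental group of a closed hyperbolic $3$--manifold with trivial isometry group \cite{Kojima}, and let $j\co E\to R$ be an embedding with malnormal quasiconvex image \cite{Kapovich}. Form $\Gamma$ by amalgamating $B$ with one copy $R_q$ of $R$ for each $q\in Q$, identifying $x\in E$ with $j(\theta_q^{-1}x)\in R_q$. This splitting is $2$--acylindrical with quasiconvex edge groups, so $\Gamma$ is torsion-free hyperbolic \cite{BF92}. Let $L\le\Gamma$ be the same amalgam with $B_0$ in place of $B$. Then $\theta_r$ extends to $L$, carrying each $R_q$ identically to $R_{rq}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The group $L$ is generated by the one-ended groups $R_q$, which all contain $E$, and by roots of elements of $E$. So it is one-ended.

Subgroups of infinite index in $R$ have cohomological dimension at most two \cite{Strebel}. Therefore $R$, which has dimension three, fixes a vertex whenever it acts on a tree with free edge stabilizers. Also $R$ does not embed in $B$, and by Mostow rigidity every embedding $R\to R$ is an inner automorphism. Thus every embedding $R\to\Gamma$ is conjugate to the identification of $R$ with some $R_q$. By Theorem \ref{t:short}, every embedding $R\to\U$ is conjugate into $\Gamma$, so the same holds for these.

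Now let $M\le\U$ be finitely presented and let $\eta\co L\to M$ be injective. After conjugating $M$, we may assume that $\eta$ agrees with some $\theta_q$ on $R_1$, and hence on $E$. Roots are unique in $\U$, so $\eta=\theta_q$ on $B_0$. In particular $B_0\le M$.

By Corollary \ref{c:H2}, $H_2(M\cap\Gamma;\Q)$ is finite-dimensional. When a group acts on a tree with free edge stabilizers, the Mayer--Vietoris sequence shows that $H_2$ of each vertex stabilizer injects into $H_2$ of the group. Applying this to the splittings of $\Gamma$ and of $B$, we find that $H_2(M\cap G;\Q)$ is finite-dimensional. So $M\cap G\neq N$, and $M$ contains $g^k$ and $g'^k$ for some $k>0$.

Suppose that $\psi\co M\to\U$ restricts to $\theta_r$ on $B_0$. For $x\in M\cap G$, the element $x^{-1}\psi(x)$ centralizes $N$ and so is trivial. Applying $\psi$ to the relation $s_1g^ks_1^{-1}=g'^k$ gives $s_rg^ks_r^{-1}=g'^k$, which forces $r=1$ by Britton's lemma. Finally, an endomorphism of $M$ extending $\theta_r$ restricts to $\theta_{qrq^{-1}}$ on $B_0$, and a homomorphism $M\to\Gamma$ extending $\theta_r$ restricts to $\theta_{rq^{-1}}$. Both assertions follow.
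\end{proof}

\section{Preliminaries}\label{s:prelim}

Throughout, $\Gamma$ is a hyperbolic group and $\omega$ is a non-principal ultrafilter on $\mathbb N$. We write $[x_n]$ for the element of $\U$ represented by a sequence $(x_n)$, and identify $\Gamma$ with the constant sequences. The ultrapower is \emph{countably saturated}: a countable set of first-order conditions, with parameters, has a solution if each of its finite subsets does. We write $\ad(g)$ for $x\mapsto gxg^{-1}$. Actions on graphs are without inversions.

\subsection{Elementary subgroups}

A subgroup of $\U$ is \emph{elementary} if it is virtually abelian.

\begin{lemma}\label{l:elem}
There are positive integers $K$ and $m$, depending on $\Gamma$, such that:
\begin{enumerate}
\item finite subgroups of $\U$ have order at most $K$;
\item every infinite elementary subgroup lies in a unique maximal elementary subgroup $E$;
\item such an $E$ has a subgroup $E^+$ of index at most two on which $y\mapsto y^m$ is a homomorphism, with finite kernel and with torsion-free image central in $E^+$. Elements of $E\smallsetminus E^+$ have finite order and invert this image.
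\end{enumerate}
\end{lemma}
\begin{proof}
In $\Gamma$ itself, (1) and (2) are standard. For (3), let $E^+$ be the subgroup that preserves each end of $E$. It has a central infinite cyclic subgroup of index dividing $m=(K!)^2$, and $y\mapsto y^m$ is a power of the transfer. Now let $x=[x_n]$ have infinite order. If $y$ lies in an elementary subgroup with $x$, then $yx^py^{-1}$ commutes with $x^p$ for some $p>0$. So $y$ lies in the ultraproduct of the maximal elementary subgroups of $\Gamma$ containing the $x_n$, and the assertions pass to $\U$.
\end{proof}

For an infinite subgroup $W\le E$ we put $W^+=W\cap E^+$.

\begin{theorem}[Sela \cite{Sela}, Reinfeldt--Weidmann \cite{RW}]\label{t:RW}
\
\begin{enumerate}
\item $\Gamma$ is equationally noetherian. Hence, if $G$ is finitely generated, every homomorphism $G\to\U$ has the form $[h_n]$ with $h_n\in\Hom(G,\Gamma)$.
\item Elementary subgroups of $\Gamma$--limit groups are finitely generated.
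\end{enumerate}
\end{theorem}

\subsection{JSJ decompositions}

By Linnell's theorem \cite{Linnell}, every $\Gamma$--limit group acts cocompactly on a tree with finite edge stabilizers and with finite or one-ended vertex stabilizers. We call this a \emph{Dunwoody tree}. Its infinite vertex stabilizers are the maximal finitely generated one-ended subgroups.

Now let $G$ be a one-ended, non-elementary $\Gamma$--limit group. An \emph{elementary tree} is a $G$--tree with elementary edge stabilizers in which every elementary subgroup that is not virtually cyclic is elliptic. A subgroup is \emph{universally elliptic} if it is elliptic in every elementary tree. Note that it then remains universally elliptic in any larger group.

A vertex $v$ is \emph{QH} if $G_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$--orbifold $\Sigma_v$ with geodesic boundary, and each incident edge stabilizer maps into a boundary subgroup. We write $\chi(G_v)$ for the orbifold Euler characteristic of $\Sigma_v$ divided by the order of the kernel. It is a negative element of $\frac1{K!}\Z$, and is multiplicative under passage to subgroups of finite index. A \emph{curve} is an essential simple closed geodesic in the sense of \cite[\S5.1]{GL17}.

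The next tree is the tree of cylinders of the JSJ decomposition over elementary subgroups \cite[Theorem 9.14 and \S5.1]{GL17}.

\begin{theorem}[Guirardel--Levitt]\label{t:JSJ}
There is a minimal elementary tree $T(G)$, invariant under $\Aut(G)$, with the following properties.
\begin{enumerate}
\item Edge stabilizers are infinite and universally elliptic.
\item Each edge joins a vertex with non-elementary stabilizer to one with elementary stabilizer. The stabilizers of the elementary vertices are distinct maximal elementary subgroups of $G$.
\item Call a non-elementary vertex \emph{rigid} if its stabilizer is universally elliptic, and \emph{flexible} otherwise. A flexible vertex $v$ is QH, the orbifold $\Sigma_v$ contains a curve, and every universally elliptic subgroup of $G_v$ is elementary.
\end{enumerate}
\end{theorem}

It follows that elementary vertex stabilizers are universally elliptic, and that the edges fixed by an infinite subgroup all contain the same elementary vertex. In particular, the edges at a non-elementary vertex $v$ have distinct stabilizers, which are maximal elementary in $G_v$.

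\begin{proposition}[{\cite[\S5.1 and Theorem 5.27]{GL17}}]\label{p:QH}
Let $v$ be a QH vertex of an elementary tree for the one-ended group $G$.
\begin{enumerate}
\item Every boundary subgroup of $\Sigma_v$ contains the image of an incident edge stabilizer with finite index.
\item If $\Sigma_v$ contains a curve then $G_v$ is elliptic in $T(G)$.
\item Every minimal action of $G_v$ on a tree, with elementary edge stabilizers and elliptic boundary subgroups, is dual (up to subdivision) to a finite, possibly empty, family of disjoint curves.
\end{enumerate}
\end{proposition}

\subsection{Modular automorphisms and shortening}

Let $G$ be the fundamental group of a finite graph of groups, and let $x$ be a vertex. Regard the groups $G_e$ of the edges with origin $x$ as subgroups of $G_x$. A \emph{local endomorphism} at $x$ consists of an endomorphism $\alpha_x$ of $G_x$ and elements $g_e\in G_x$ such that $\alpha_x=\ad(g_e)$ on each $G_e$. Its \emph{natural extension} is the endomorphism of $G$ that replaces each passage $\bar e\,y\,e'$ of a loop through $x$ by $\bar e\,g_e^{-1}\alpha_x(y)g_{e'}\,e'$. With base vertex $x$, it restricts to $\alpha_x$ on $G_x$, and it is a conjugation on each other vertex group. The local automorphisms at $x$ form a group $\mc D_x$, and natural extension gives a homomorphism $\prod_x\mc D_x\to\Out(G)$.

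\begin{definition}
For a torsion-free $\Gamma$--limit group $G$, the \emph{modular group} $\Mod(G)\le\Aut(G)$ is generated by the inner automorphisms and by the natural extensions of local automorphisms at abelian vertices of splittings of $G$ over abelian subgroups.
\end{definition}

As in \cite{BF09}, all abelian splittings are allowed. A Dehn twist takes this form once an abelian vertex is inserted in its edge, so $\Mod(G)$ contains the generalized Dehn twists of \cite{GW}. The following way of recognizing natural extensions is standard; compare \cite[\S2]{Levitt}.

\begin{lemma}\label{l:kappa}
Let $G$ act cocompactly on a tree with at least one edge, and let $\alpha\in\Aut(G)$. Suppose that each edge $\epsilon$ is assigned an element $\kappa(\epsilon)\in G$, so that $\kappa(y\epsilon)=\alpha(y)\kappa(\epsilon)y^{-1}$ for all $y\in G$, and $\kappa(\epsilon)^{-1}\kappa(\epsilon')\in G_v$ whenever $\epsilon$ and $\epsilon'$ meet at $v$. Then, up to an inner automorphism, $\alpha$ is a product of natural extensions of local automorphisms at vertices around which $\kappa$ is not constant.
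\end{lemma}
\begin{proof}
For an edge $\epsilon$ at $v$, put $\alpha_v=\ad(\kappa(\epsilon))^{-1}\circ\alpha$ and $g_{\epsilon'}=\kappa(\epsilon)^{-1}\kappa(\epsilon')$. For $y\in G_v$ we have $\alpha_v(y)=\kappa(\epsilon)^{-1}\kappa(y\epsilon)y$. So these data form a local endomorphism, which is trivial if $\kappa$ is constant around $v$. Fix an edge $\epsilon_0$. In the formula $\alpha(y)=\kappa(y\epsilon_0)y\kappa(\epsilon_0)^{-1}$, expand $\kappa(\epsilon_0)^{-1}\kappa(y\epsilon_0)$ as a telescoping product along the path from $\epsilon_0$ to $y\epsilon_0$. Up to conjugation by $\kappa(\epsilon_0)$, the result is the rule for natural extension, applied at all vertices. Since $\alpha$ is bijective, normal forms show that each $\alpha_v$ is too.
\end{proof}

For a one-ended, non-elementary $\Gamma$--limit group $G$, let $\Aut_c(G)$ be the group of automorphisms that restrict to a conjugation on each rigid vertex stabilizer of $T(G)$.

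\begin{theorem}[Sela \cite{Sela}, Reinfeldt--Weidmann \cite{RW}]\label{t:short}
Let $\mc A$ have finite index in $\Aut_c(G)$. There are finite sets $F\subseteq G\smallsetminus\{1\}$ and $\mc H\subseteq\Hom(G,\Gamma)$ with the following property. For every $h\co G\to\Gamma$ there is $\alpha\in\mc A$ such that $h\circ\alpha$ kills an element of $F$ or is conjugate to a member of $\mc H$.
\end{theorem}

This is the shortening theorem, as stated in \cite[\S2.2]{Andre}. There $\alpha$ lies in the modular group, which acts by conjugation on rigid vertex stabilizers. To pass to $\mc A$, replace $F$ and $\mc H$ by their translates under finitely many coset representatives.

\subsection{Relative hyperbolicity}

Let $\mc R$ be the class of finitely generated groups that are hyperbolic relative to finitely many finitely generated virtually abelian subgroups. It includes the finitely generated virtually abelian groups themselves, and its members are finitely presented.

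\begin{proposition}\label{p:comb}
Suppose that $H\le\U$ acts cocompactly on a tree, with finitely generated elementary edge stabilizers and with vertex stabilizers in $\mc R$. Then $H\in\mc R$.
\end{proposition}
\begin{proof}
We use Dahmani's combination theorem \cite{Dahmani} in the form given by Osin \cite[\S1]{OsinDehn}: if an amalgam or HNN extension identifies a finitely generated peripheral subgroup with a subgroup of another peripheral subgroup, then the result is hyperbolic relative to all the peripheral subgroups except the first. Finite subgroups may be added to any peripheral structure. So we can cut along the edges with finite stabilizer, and assume that all edge stabilizers are infinite. We may also assume that $H$ is non-elementary and that the tree is minimal and not a point.

Pass to the tree of cylinders \cite{GL11}, where two edges are equivalent if their stabilizers lie in the same maximal elementary subgroup. It is cocompact and bipartite. The vertex groups on one side are maximal elementary subgroups of $H$, which are finitely generated by Theorem \ref{t:RW}. Those on the other side are vertex groups $H_v$ of the original tree, and their incident edge groups are pairwise non-conjugate maximal elementary subgroups of $H_v$. Each of these is conjugate to a peripheral subgroup of $H_v$, or can be added to the peripheral structure \cite{OsinElem}. Now glue the edges one at a time.
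\end{proof}

\section{Hulls in the ultrapower}\label{s:hulls}

\subsection{Pieces and blocks}

A \emph{piece} is a conjugate of $\Gamma$ in $\U$.

\begin{lemma}\label{l:piece}
If $g\in\U$ conjugates a non-elementary subgroup of $\Gamma$ into $\Gamma$, then $g\in\Gamma$. Hence distinct pieces have elementary intersection, and the centralizer of a non-elementary subgroup of a piece is a finite subgroup of that piece.
\end{lemma}
\begin{proof}
The subgroup contains a free group of rank two, whose centralizer in $\Gamma$ is finite. If $g=[g_n]$, then almost all $g_n$ lie in one coset of this centralizer.
\end{proof}

\begin{definition}
A \emph{block} of a subgroup $H\le\U$ is a non-elementary subgroup of the form $H\cap P$, with $P$ a piece.
\begin{enumerate}
\item A subgroup $H'\le H$ is \emph{full in $H$} if every block of $H'$ is a block of $H$. We call $H$ \emph{full} if it is full in $\U$, that is, if its blocks are pieces.
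\item $H$ is \emph{closed} if every block $H\cap P$ is the intersection of $P$ with the centralizer of a subset of $\U$.
\item A homomorphism $H\to\U$ is \emph{admissible} if its restriction to each block is conjugation by an element of $\U$.
\end{enumerate}
The \emph{hull} of a subgroup is the smallest closed subgroup containing it, and its \emph{full hull} is the smallest full subgroup containing it.
\end{definition}

Both hulls exist, because each of the properties in (1) and (2) is preserved by intersections. Full subgroups are closed. By Lemma \ref{l:piece} the converse holds if $\Gamma$ is torsion-free. In general the smaller hull is needed for the uniqueness assertion in the next lemma. Note that a composition of admissible maps is admissible.

\begin{lemma}\label{l:adm}
An admissible homomorphism $\phi$ defined on the hull of $L$ is determined by its restriction to $L$, and its image lies in the hull of $\phi(L)$. An admissible homomorphism $\phi$ defined on the full hull of $L$ has image in the full hull of $\phi(L)$.
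\end{lemma}
\begin{proof}
Let $H$ be closed and let $\phi,\phi'$ be admissible on $H$, equal to $\ad(g),\ad(g')$ on a block $H\cap P$. Their equalizer meets $P$ in the centralizer of $g^{-1}g'$ in $H\cap P$. So the equalizer is closed. For $N\le\U$ we have $\phi^{-1}(N)\cap P=(H\cap P)\cap(g^{-1}Ng\cap P)$. So $\phi^{-1}(N)$ is closed if $N$ is closed, and is full if $H$ and $N$ are full. The assertions follow.
\end{proof}

\subsection{Hierarchies}

An action of $H\le\U$ on a tree \emph{respects blocks} if its edge stabilizers are elementary and every block of $H$ is elliptic. In such an action a non-elementary subgroup fixes at most one vertex. Hence the blocks of a vertex stabilizer $H_v$ are exactly the blocks of $H$ that fix $v$.

\begin{definition}
A subgroup $H\le\U$ has \emph{height $0$} if it is finitely generated and elementary, or is contained in a piece. It has \emph{height at most $n+1$} if it has a cocompact action on a tree that respects blocks, with finitely generated edge stabilizers and with vertex stabilizers of height at most $n$.
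\end{definition}

Induction on the height and Proposition \ref{p:comb} give the following.

\begin{lemma}\label{l:height}
A group of finite height has finitely many conjugacy classes of blocks. If its blocks are hyperbolic, then it belongs to $\mc R$.
\end{lemma}

Here is the precise form of Theorem \ref{t:ultra}. It is proved in Section \ref{s:finite}.

\begin{theorem}\label{t:hull}
Let $L\le\U$ be finitely generated, with hull $M$. Then $L$ and $M$ have finite height. The blocks of $M$ are hyperbolic and fall into finitely many conjugacy classes, and $M\in\mc R$.
\end{theorem}

Until then we need a substitute for finite generation. Say that $H$ has \emph{finite type} if it has a finitely generated subgroup $H_0$ that lies in no proper subgroup full in $H$. Finitely generated groups have finite type, and so do their hulls and full hulls.

\begin{lemma}\label{l:vertex}
Suppose that $H$ has finite type and acts on a tree $T$, respecting blocks. Then $T$ has a cocompact invariant subtree. If $T$ is cocompact and the edges at a vertex $v$ have finitely generated stabilizers, then $H_v$ has finite type.
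\end{lemma}
\begin{proof}
Choose a cocompact $H_0$--invariant subtree $T_0$. Let $Y$ be the component of $H\cdot T_0$ containing it, and let $H'$ be the stabilizer of $Y$. If $H'\cap P$ is a block, then its unique fixed vertex lies in $Y$ and is fixed by $H\cap P$, so $H\cap P\le H'$. Thus $H'$ is full in $H$. Hence $H'=H$, and $Y=H\cdot T_0$ is the required subtree.

Now write $H$ as the fundamental group of the finite graph of groups $T/H$. There is a finitely generated $B\le H_v$, containing the incident edge groups, such that $H_0$ lies in the subgroup generated by $B$, the other vertex groups and the stable letters. Let $B\le B'\le H_v$ with $B'$ full in $H_v$, and let $H'$ be the fundamental group of the graph of groups with $H_v$ replaced by $B'$. By normal forms, $H'\le H$, its Bass--Serre tree is a subtree of $T$, and $H'\cap H_v=B'$. The vertex fixed by a block $H'\cap P$ lies in this subtree, so after conjugating in $H'$ we may take it to be a vertex $u$ of the fundamental domain. Then $H\cap P\le H_u$. As $H'\cap H_u$ is full in $H_u$, we get $H\cap P\le H'$. So $H'$ is full in $H$, whence $H'=H$ and $B'=H_v$.
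\end{proof}

\begin{corollary}\label{c:hered}
If $N$ is finitely generated and has finite height, then every subgroup $H\le N$ of finite type has finite height.
\end{corollary}
\begin{proof}
By Theorem \ref{t:RW}, the elementary subgroups of $N$ are finitely generated. Assuming only this about $N$, we induct on its height. Height $0$ is clear. Otherwise, the action of $H$ on the tree for $N$ respects blocks and has finitely generated edge stabilizers. By Lemma \ref{l:vertex} there is a cocompact subtree whose vertex stabilizers $H_v\le N_v$ have finite type, and the inductive hypothesis applies to them.
\end{proof}

\section{Adjoining pieces}\label{s:chains}

In this section we assume that $\Gamma$ has Serre's property FA, so that a piece fixes a vertex of every tree on which it acts. A \emph{chain} is a sequence $G_0\le G_1\le\cdots$ of finitely generated non-elementary subgroups of $\U$ in which each $G_{j+1}$ is either $G_j$ or $\langle G_j,P\rangle$, for a piece $P$ with $G_j\cap P$ non-elementary. By Lemma \ref{l:piece}, a countable group has only countably many blocks. So the full hull of a finitely generated non-elementary group is the union of a chain.

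We write $G\le G'=\langle G,P\rangle$ for one step of a chain.

\begin{lemma}\label{l:step}
Let $G'$ act minimally on a tree $T'$ with elementary edge stabilizers, and let $S$ be a $G$--invariant subtree. Then $P$ fixes a vertex of $S$, and $G'\cdot S=T'$.
\end{lemma}
\begin{proof}
The vertex fixed by $P$ is the only one fixed by $G\cap P$, so it lies in $S$. Hence $gS$ meets $S$ for all $g\in G\cup P$, and $G'\cdot S$ is connected.
\end{proof}

\subsection{Splittings over finite subgroups}

If a group $G$ acts cocompactly on a graph $X$ with finite edge stabilizers, put
\[b(X)=\sum_{e\in E(X)/G}\frac1{|G_e|}-\sum_{v\in V(X)/G}\frac1{|G_v|},\qquad\text{where }\frac1\infty=0.\]

\begin{lemma}\label{l:l2}
Let a countably infinite group $G$ act cocompactly, with finite edge stabilizers, on a connected graph $X$ and on a tree $D$. Suppose that the vertex stabilizers of $X$ are elliptic in $D$. Then $0\le b(D)\le b(X)$, and if $b(D)=b(X)$ then $X$ is a tree.
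\end{lemma}
\begin{proof}
We use the von Neumann dimension of Hilbert $G$--modules \cite[\S1.1]{Luck}. It is additive, it is positive on non-zero modules, it does not decrease along injective bounded $G$--maps, and $\dim\ell^2(G/J)=1/|J|$ for finite $J$.

Choose a $G$--map $f\co V(X)\to V(D)$. Attaching free orbits of leaves to $X$ does not change $b(X)$, so we may assume that $f$ is onto. Let $Z(X)\le\ell^2(E(X))$ be the orthogonal complement of the finite cycles. It consists of the square-summable coboundaries $du$ of arbitrary functions $u$ on $V(X)$. Its dimension is at most $\sum_e1/|G_e|$, with equality exactly when $X$ is a tree. Let $V^0(X)$ be the set of vertices with finite stabilizer. These vertices have bounded valence and $G$ is infinite, so $d\co\ell^2(V^0(X))\to Z(X)$ is bounded and injective. The same holds for $D$, which gives $b(D)\ge0$.

The map $f$ sends the edges of $X$ to paths of bounded length, and each edge of $D$ lies on boundedly many of them. So $du\mapsto d(u\circ f)$ is a bounded injection $Z(D)\to Z(X)$. Likewise $u\mapsto u\circ f$ embeds $\ell^2(V^0(D))$ as a closed subspace of $\ell^2(V^0(X))$. Let $W$ be its orthogonal complement.

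We claim that $Z(D)\oplus W\to Z(X)$ is injective. Suppose that $d(u\circ f)=dw$ with $w\in W$. After adding a constant to $u$, we have $u\circ f=w$. Over a vertex of $D$ with infinite stabilizer, the fibre of $f$ is infinite or contains a vertex outside $V^0(X)$. So $u$ vanishes at such vertices. Hence $u\in\ell^2(V^0(D))$ and $w=0$, proving the claim. Therefore
\[\dim Z(D)+\dim\ell^2(V^0(X))-\dim\ell^2(V^0(D))\le\dim Z(X),\]
and the remaining assertions follow.
\end{proof}

For an infinite $\Gamma$--limit group $G$, put $b(G)=b(D)$, where $D$ is a Dunwoody tree. By the lemma, this is a well-defined non-negative element of $\frac1{K!}\Z$. If $G$ is non-elementary and $b(G)=0$, then $G$ is one-ended. Indeed, a non-trivial one-edge splitting over a finite group has $b>0$ unless its tree is a line.

\begin{proposition}\label{p:finite}
For every chain $(G_j)$ there is $k$ such that the $G_j$ with $j\ge k$ are the fundamental groups of graphs of groups $\Lambda_j$ with the same finite underlying graph, the same stable letters and the same finite edge groups. At each vertex, the vertex groups are either elementary and constant, or form a chain of one-ended groups.
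\end{proposition}
\begin{proof}
Consider a step $G\le G'$. Let $D'$ be a minimal Dunwoody tree for $G'$, let $S$ be the minimal $G$--invariant subtree, and let $v\in S$ be fixed by $P$. Replacing the vertex group $G_v$ of $S/G$ by $\langle G_v,P\rangle$ gives a splitting of $\widehat G=G*_{G_v}\langle G_v,P\rangle$. The kernel of $\widehat G\to G'$ acts freely on its Bass--Serre tree. The quotient is a connected $G'$--graph $X$ with $b(X)=b(S)$, and it is a tree only if the kernel is trivial. Refining $S$ by Dunwoody trees of its infinite vertex stabilizers gives a Dunwoody tree for $G$. By Lemma \ref{l:l2},
\[b(G')\le b(S)\le b(S)+\sum_u b(G_u)=b(G),\]
where $u$ runs over the orbits of vertices of $S$ with infinite stabilizer.

So $b(G_j)$ is eventually constant. From then on $G'=\widehat G$ and $b(G_v)=0$ at each step. Thus $G_v$ is one-ended, and after conjugating $P$ by an element of $G$ it is a vertex group of any chosen Dunwoody decomposition of $G$. The group $\langle G_v,P\rangle$ is also one-ended, because $P$ has FA and $G_v\cap P$ is infinite. The proposition follows by induction.
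\end{proof}

\subsection{JSJ decompositions along a chain}

\begin{proposition}\label{p:stable}
Let $(A_j)$ be a chain of one-ended groups. For all large $k$, the graphs of groups $\Delta_j=T(A_j)/A_j$ with $j\ge k$ can be chosen to have the same underlying graph, vertex types and stable letters, with vertex and edge groups that increase with $j$. Moreover:
\begin{enumerate}
\item the flexible vertex groups and their incident edge groups are constant;
\item each elementary vertex group of $\Delta_j$ is generated by its incident edge groups and the corresponding vertex group of $\Delta_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a step $G\le G'$, and write $T=T(G)$ and $T'=T(G')$. Let $S\subseteq T'$ be the minimal $G$--invariant subtree. It is an elementary tree with infinite edge stabilizers. The piece $P$ is universally elliptic, so the vertex of $S$ that it fixes is rigid in $T'$.

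\emph{Flexible vertices.} By Lemma \ref{l:step}, every orbit of flexible vertices of $T'$ contains a vertex $v'$ of $S$. We claim that $H=G\cap G'_{v'}$ has finite index in $G'_{v'}$. The tree $S$ also contains a rigid vertex, so it is not a point, and $v'$ lies on at least two of its edges. Hence $H$ is non-elementary. It is finitely generated, because $G$ and the edge stabilizers are. Both $H$ and $G'_{v'}$ act convex cocompactly on the hyperbolic plane. Let $Y\subseteq Y'$ be the convex hulls of their limit sets. The stabilizer of an edge of $S$ at $v'$ preserves a boundary line of $Y'$, which is then a boundary line of $Y$. So $v'$ is a QH vertex of $S$, with orbifold $Y/H$. By Proposition \ref{p:QH}(1), every boundary line of $Y$ is a boundary line of $Y'$. Thus $Y=Y'$, proving the claim.

In particular $Y/H$ contains a curve, so $H$ fixes a vertex $v$ of $T$ by Proposition \ref{p:QH}(2). This vertex is flexible, by Theorem \ref{t:JSJ}(3) applied to $G'$. Thus $H=G_v\cap G'_{v'}$.

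On the other hand, for each flexible vertex $v$ of $T$, the action of $G_v$ on its minimal subtree in $T'$ is dual to a family of curves in $\Sigma_v$, by Proposition \ref{p:QH}(3). The non-elementary stabilizers in $G_v$ of vertices of $T'$ are the groups of the components obtained by cutting along these curves. We have therefore assigned to each flexible vertex of $T'/G'$ one of these components, whose group has finite index in the vertex group. The assignment is injective.

Let $a(G)$ be the sum of $-\chi(G_v)$ over the flexible vertices of $T/G$. It follows that $a(G')\le a(G)$. If equality holds, then the flexible vertex groups of $T'/G'$ are exactly the groups of the components. Since $a(A_j)\in\frac1{K!}\Z$, equality holds for all large $j$. A compact hyperbolic orbifold contains only boundedly many disjoint curves, so eventually no cutting occurs. From then on, every flexible vertex stabilizer of $T$ is a flexible vertex stabilizer of $T'$.

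\emph{The underlying graph.} For such a step we define a $G$--map $f\co T\to T'$. Send each non-elementary vertex to the unique vertex fixed by its stabilizer, which has the same type. Let $w$ be an elementary vertex, so that $G_w$ is elliptic in $T'$. If $G_w$ fixes an elementary vertex $w'$, put $f(w)=w'$. The image of a neighbour of $w$ is fixed by an infinite subgroup of $G_w$, and so is adjacent to $w'$. Otherwise, no infinite subgroup of $G_w$ fixes an edge of $T'$. Then all neighbours of $w$ map to the unique vertex fixed by $G_w$, and we send $w$ there too.

Thus $f$ sends edges to edges or to vertices. By Lemma \ref{l:step}, applied to $f(T)$, the induced map of finite graphs $T/G\to T'/G'$ is onto. So it is an isomorphism for all large $j$, and it then preserves types. Pushing a fundamental domain for $A_k$ forward by the maps $f$ gives the required graphs of groups. Item (1) holds because the edge groups at a flexible vertex are maximal elementary in the vertex group.

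For (2), conjugate $P$ by an element of $A_j$ so that it lies in a rigid vertex group of $\Delta_{j+1}$. Replace an elementary vertex group of $\Delta_{j+1}$ by the subgroup generated by its incident edge groups and the corresponding vertex group of $\Delta_j$. The fundamental group of the result contains $A_j$ and $P$, so it is all of $A_{j+1}$. By normal forms the vertex group has not changed, and (2) follows by induction.
\end{proof}

\subsection{Extending automorphisms}

We keep the notation of Proposition \ref{p:stable}. Taking unions of vertex and edge groups gives a splitting $\Delta_\infty$ of $A=\bigcup_jA_j$, whose vertices inherit their types from $\Delta_k$. By Lemma \ref{l:elem}(2), the edge groups of $\Delta_\infty$ and the groups at its elementary vertices are elementary. We do not yet know that they are finitely generated.

\begin{proposition}\label{p:extend}
For all large $k$ there is a subgroup $\mc A$ of finite index in $\Aut_c(A_k)$ such that every $\alpha\in\mc A$ extends to an endomorphism of $A$ with the following properties. It maps $A_j$ into itself for all $j\ge k$. On each rigid vertex group of $\Delta_\infty$, and on each finite subgroup of $A_k$, it is conjugation by an element of $A_k$.
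\end{proposition}
\begin{proof}
Let $w$ be an elementary vertex, with vertex group $W_j$ and incident edge groups $E_{j,e}$ in $\Delta_j$, for $j\le\infty$. Take $k$ so large that the indices $[W_j:W_j^+]$ and $[E_{j,e}:E_{j,e}^+]$ are constant for $j\ge k$. By Proposition \ref{p:stable}(2), $W_j$ is then generated by $W_k$ and the $E^+_{j,e}$. Modulo torsion, $W_j^+$ is abelian and $W_j$ acts on it by $\pm1$. Let $Q_j$ be the largest torsion-free abelian quotient of $W_j^+$ in which all the $E_{j,e}^+$ die. It follows that the maps $Q_k\to Q_j$ are onto. After increasing $k$, they are isomorphisms, for every $w$.

Let $Z=\{y^m:y\in W_k^+\}$. This is a torsion-free characteristic subgroup of finite index in $W_k$. It is centralized by $W_\infty^+$ and inverted by the rest of $W_\infty$. The local automorphisms $(\alpha_w,(g_e))$ of $\Delta_k$ at $w$ for which $\alpha_w$ is trivial on $W_k/Z$ and all the $g_e$ lie in $Z$ form a subgroup $\mc D^0_w$ of finite index in $\mc D_w$. We claim that each of them extends to a local endomorphism of $\Delta_\infty$ with the same $g_e$.

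Write $\alpha_w(y)=\delta(y)y$, where $\delta\co W_k\to Z$ is a cocycle. On $W_k^+$ it is a homomorphism. It kills each $E^+_{k,e}$, because $g_e$ centralizes that group. So it factors through $Q_k$, and extends to a homomorphism $\delta\co W_\infty^+\to Z$ killing every $E^+_{\infty,e}$. If $W_k\ne W_k^+$, fix $r\in W_k\smallsetminus W_k^+$ and put $\delta(yr)=\delta(y)\delta(r)$ for $y\in W^+_\infty$. Since $\delta(ryr^{-1})=\delta(y)^{-1}$ and $\delta(r^2)=1$, this defines a cocycle on $W_\infty$ extending the given one. The endomorphism $y\mapsto\delta(y)y$ preserves each $W_j$, and it equals $\ad(g_e)$ on $E_{\infty,e}=E_{k,e}E^+_{\infty,e}$. This proves the claim.

At a flexible vertex $v$ put $\mc D_v^0=\mc D_v$. Its elements are already local automorphisms of $\Delta_\infty$, by Proposition \ref{p:stable}(1). Let $\mc A'\le\Aut_c(A_k)$ be generated by the inner automorphisms and the natural extensions of all the $\mc D^0_x$, for $x$ not rigid. Taking natural extensions in $\Delta_\infty$, we see that elements of $\mc A'$ have extensions with the required properties, apart from the one about finite subgroups.

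To see that $\mc A'$ has finite index, let $\Aut_c(A_k)$ act on $T=T(A_k)$. The stabilizer of an edge at a flexible vertex is virtually cyclic, so it has finite outer automorphism group. Hence, for $\alpha$ in a subgroup of finite index, every edge $\epsilon$ admits an element $\kappa(\epsilon)\in A_k$ that moves $\epsilon$ as $\alpha$ does and induces $\alpha$ on its stabilizer. On the edges at a rigid vertex $v$ we can use one element for all of them, namely one inducing $\alpha$ on the stabilizer of $v$, because these edges are determined by their stabilizers. Make these choices on orbit representatives, and extend by the rule $\kappa(y\epsilon)=\alpha(y)\kappa(\epsilon)y^{-1}$. By Lemma \ref{l:kappa}, the outer class of $\alpha$ lies in the image of $\prod\mc D_x$, taken over the non-rigid vertices. So $\mc A'$ has finite index.

Finally, a finite subgroup of $A_k$ that fixes no rigid vertex lies in an elementary or a QH vertex stabilizer. There are only finitely many conjugacy classes of these. So a subgroup $\mc A$ of finite index in $\mc A'$ acts by conjugation on each of them.
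\end{proof}

\section{Hulls have finite height}\label{s:finite}

\subsection{Groups with property FA}

We continue to assume that $\Gamma$ has FA. Call a subgroup of $\U$ \emph{bad} if it is the full hull of a finitely generated group and does not have finite height.

\begin{lemma}\label{l:minimal}
If there is a bad group, then there is a bad group $C$ such that, for every non-injective admissible $\phi\co C\to\U$, the full hull of $\phi(C)$ has finite height.
\end{lemma}
\begin{proof}
Let $C_0$ be bad, the full hull of a finitely generated group $L$. We construct bad groups $C_i$ and admissible maps $C_i\to C_{i+1}$, with each $C_i$ the full hull of the image $L_i$ of $L$. At stage $i$ we examine one element of $C_i$. If it is killed by an admissible map whose image has bad full hull, we take that map and that full hull, which is the full hull of the image of $L$ by Lemma \ref{l:adm}. Otherwise we take the identity map. The groups are countable, so we can arrange that every element of every $C_i$ has its image examined at some stage. Let $C$ be the direct limit.

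We embed $C$ in $\U$ by solving the following countable set of conditions. The unknowns are elements $\iota(x)$, for $x\in C$, and $g_P$, for the pieces $P$ contained in the $C_i$.
\begin{enumerate}
\item $\iota$ is an injective homomorphism.
\item On each piece $P\le C_i$, the composition $C_i\to C\to\U$ is $\ad(g_P)$.
\item If $x,x'\in C$ do not lie in the image of a single such piece, then the pair $(\iota(x),\iota(x'))$ is not conjugate to any pair generating a non-elementary subgroup of $\Gamma$.
\end{enumerate}
Finitely many of these conditions can be satisfied by lifting to $C_l$ for large $l$; for (3) this uses that $C_l$ is full. By saturation there is a solution, and we identify $C$ with $\iota(C)$. The maps $\pi_i\co C_i\to C$ are admissible. By (3) and Lemma \ref{l:piece}, $C$ is full and each of its pieces is the image of a piece of some $C_i$. By Lemma \ref{l:adm}, $C$ is the full hull of the image of $L$.

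Suppose that $C$ has finite height. By Lemma \ref{l:height} it is finitely presented, with finitely many conjugacy classes of pieces. So for large $l$ there is a homomorphism $\sigma\co C\to C_l$ with $\pi_l\sigma=\mathrm{id}$, such that $\sigma\pi_l$ is the identity on $L_l$ and on pieces of $C_l$ lifting representatives of these classes. In particular $\sigma$ maps pieces onto pieces. If $\sigma(C)\cap P$ is a block, then $P\le C_l$, and $\sigma\pi_l(P)$ is a piece containing $\sigma(C)\cap P$. So $P=\sigma\pi_l(P)\le\sigma(C)$. Thus $\sigma(C)$ is full and contains $L_l$, and so it equals $C_l$. Then $\pi_l$ is an isomorphism that matches up the pieces, and $C_l$ has finite height, a contradiction. Hence $C$ is bad.

Finally, suppose that an admissible $\phi$ kills $x\in C$ and that the full hull of $\phi(C)$ is bad. A preimage of $x$ was examined at some stage $i$, when the map $\phi\pi_i$ was available. So that preimage was killed, and $x=1$.
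\end{proof}

\begin{proposition}\label{p:FA}
If $\Gamma$ has FA, then the full hull of every finitely generated subgroup of $\U$ has finite height and is finitely presented.
\end{proposition}
\begin{proof}
By Lemma \ref{l:height} it suffices to show that there is no bad group. Suppose otherwise, and let $C$ be given by Lemma \ref{l:minimal}. Elementary groups are full, so $C$ is non-elementary and is the union of a chain $(L_j)$. By Proposition \ref{p:finite}, $C$ splits as a finite graph of groups $\Lambda_\infty$ with finite edge groups, in which each vertex group is finitely generated and elementary, or is the union $A$ of a chain $(A_j)$ of one-ended groups. The blocks of $C$ have FA, so this splitting respects blocks. It suffices to prove that each such $A$ has finite height.

The group $A$ has finite type by Lemma \ref{l:vertex}. Its blocks are pieces, so its splitting $\Delta_\infty$ respects blocks. By Theorem \ref{t:JSJ}(3), each block is conjugate into a rigid vertex group.

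Fix a large $k$, and let $\mc A$ be given by Proposition \ref{p:extend}. The extension to $A$ of any $\alpha\in\mc A$ is a conjugation on the incident edge groups of $\Lambda_\infty$, so it has a natural extension $\widehat\alpha\co C\to C$. This preserves every $L_j$ with $j\ge k$. It is conjugation by an element of $L_k$ on each rigid vertex group of $\Delta_\infty$, and on each vertex group of $\Lambda_\infty$ other than $A$.

By Theorem \ref{t:RW}(1) and a diagonal argument, there are homomorphisms $h_n\co L_{j(n)}\to\Gamma$, with $j(n)\ge k$ tending to infinity along $\omega$, such that $x=[h_n(x)]$ for all $x\in C$. Apply Theorem \ref{t:short} to $h_n|_{A_k}$ to obtain $\alpha_n\in\mc A$, and define
\[\phi\co C\to\U,\qquad\phi(x)=[h_n(\widehat\alpha_n(x))].\]
If $\widehat\alpha_n=\ad(g_n)$ on some subgroup, with $g_n\in L_k$, then $\phi=\ad([h_n(g_n)])$ on that subgroup. So $\phi$ is a conjugation on each rigid vertex group of $\Delta_\infty$, and $\phi$ is admissible.

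We claim that $\phi(A)$ lies in a finitely generated group $N$ of finite height. If $\phi$ is not injective, take $N$ to be the full hull of $\phi(C)$, using Lemmas \ref{l:minimal} and \ref{l:height}. If $\phi$ is injective, then almost all of the maps $h_n\circ\alpha_n$ are conjugate to one member of $\mc H$, so $\phi(A_k)$ lies in a piece $N$. Each piece adjoined in the chain $(A_j)$ maps onto a piece. By induction this piece meets $N$ in a non-elementary subgroup, and so equals $N$. This proves the claim.

Now let $V$ be a rigid vertex group of $\Delta_\infty$. It is conjugate into $N$, so its incident edge groups are finitely generated by Theorem \ref{t:RW}(2). Hence $V$ has finite type by Lemma \ref{l:vertex}, and finite height by Corollary \ref{c:hered}.

The remaining edge groups of $\Delta_\infty$ are virtually cyclic. So all edge groups are finitely generated, and by Proposition \ref{p:stable}(2) so are the elementary vertex groups. A flexible vertex group has no blocks. It is virtually free, or splits along a curve into virtually free groups, so it has height at most two. Therefore $A$ has finite height. So does $C$, which is a contradiction.
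\end{proof}

\subsection{The general case}

From now on $\Gamma$ is an arbitrary hyperbolic group.

\begin{proof}[Proof of Theorem \ref{t:hull}]
By \cite[Theorem 1.1]{AMO}, every non-elementary hyperbolic group has a quotient that contains $\Gamma$ and is hyperbolic relative to it. Starting from a Kazhdan group, we obtain a hyperbolic group $\Omega$ with FA in which $\Gamma$ is quasiconvex. Then $\U\le\Omega^\omega$, and $\Omega\cap\U=\Gamma$.

Suppose that $g\Omega g^{-1}\cap\U$ is non-elementary, where $g=[g_n]\in\Omega^\omega$. Choose $x\in\Omega$ of infinite order with $gxg^{-1}\in\U$, and a geodesic line $\ell$ joining its fixed points in $\partial\Omega$. For almost all $n$, the line $g_n\ell$ has its endpoints in the limit set of $\Gamma$. By quasiconvexity, $g_n$ lies at bounded distance from $\Gamma$. So $g\in\gamma\Omega$ for some $\gamma\in\U$, and $g\Omega g^{-1}\cap\U=\gamma\Gamma\gamma^{-1}$. It follows that a subgroup of $\U$ has the same blocks whether they are computed in $\U$ or in $\Omega^\omega$. The notions of height and of finite type therefore agree too.

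Let $N$ be the full hull of $L$ in $\Omega^\omega$. Then $N\cap\U$ is full in $\U$, so $M\le N$. By Proposition \ref{p:FA} and Corollary \ref{c:hered}, $L$ and $M$ have finite height. By Lemma \ref{l:piece}, each block of $M$ is conjugate to the centralizer in $\Gamma$ of a finite subset of $\Gamma$. Such a centralizer is quasiconvex, hence hyperbolic \cite[III.$\Gamma$.4]{BH}. Now apply Lemma \ref{l:height}.
\end{proof}

This proves Theorem \ref{t:ultra}. It also supplies the fact used in Section \ref{s:example}.

\begin{corollary}\label{c:H2}
If $M\le\U$ is finitely presented, then $H_2(B;\Q)$ is finite-dimensional for every block $B$ of $M$.
\end{corollary}
\begin{proof}
The group $M$ has finite height. In a finite graph of groups with finitely generated elementary edge groups, finite-dimensionality of $H_2(\,\cdot\,;\Q)$ passes to the vertex groups, by the Mayer--Vietoris sequence. Now induct on the height.
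\end{proof}

\section{Canonical models}\label{s:models}

Let $L$ be a $\Gamma$--limit group.

\begin{definition}
A \emph{model} of $L$ is a pair $(M,\eta)$, where $\eta\co L\to\U$ is an embedding and $M$ is the hull of $\eta(L)$. A \emph{morphism} $(M,\eta)\to(M',\eta')$ is an admissible homomorphism $\phi\co M\to M'$ with $\phi\circ\eta=\eta'$. A model is \emph{maximal} if every morphism into it is an isomorphism.
\end{definition}

By Theorem \ref{t:hull}, every model is a $\Gamma$--limit group in $\mc R$. By Lemma \ref{l:adm}, there is at most one morphism from one model to another. Since $\Gamma\le\U$, it also makes sense to speak of admissible homomorphisms $M\to\Gamma$.

\begin{lemma}\label{l:lift}
Let $M$ be a model. The inclusion $M\to\U$ has the form $[f_n]$, with $f_n\co M\to\Gamma$ admissible for almost all $n$. Conversely, if almost all $f_n\co M\to\Gamma$ are admissible then so is $[f_n]$.
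\end{lemma}
\begin{proof}
Write a block as $\gamma B\gamma^{-1}$, with $B\le\Gamma$ and $\gamma=[\gamma_n]$. If $[f_n]$ is the inclusion then, since $B$ is finitely generated, for almost all $n$ we have $f_n(\gamma x\gamma^{-1})=\gamma_nx\gamma_n^{-1}$ for all $x\in B$. There are only finitely many conjugacy classes of blocks, so almost all $f_n$ are admissible. Conversely, if $f_n$ is admissible then $f_n\circ\ad(\gamma)=\ad(\gamma_n')$ on $B$, where $\gamma'_n\in\Gamma$ by Lemma \ref{l:piece}. So $[f_n]$ is conjugation by $[\gamma'_n]\gamma^{-1}$ on the block.
\end{proof}

\begin{theorem}\label{t:universal}
Up to isomorphism, $L$ has finitely many maximal models $M_1,\dots,M_r$. Every model of $L$ receives a morphism from some $M_i$. There is a finite set $F\subseteq L\smallsetminus\{1\}$ such that every homomorphism $L\to\Gamma$ that kills no element of $F$ extends to an admissible homomorphism $M_i\to\Gamma$ for some $i$.
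\end{theorem}
\begin{proof}
A model is determined up to isomorphism by a finite presentation, the images of the generators of $L$, and finitely many finitely generated blocks with their embeddings in $\Gamma$. So we can list all models up to isomorphism as $M^{(1)},M^{(2)},\dots$. Exhaust $L\smallsetminus\{1\}$ by finite sets $F_1\subseteq F_2\subseteq\cdots$.

Suppose that for every $n$ there is $h_n\co L\to\Gamma$ that kills no element of $F_n$ and has no admissible extension to any of $M^{(1)},\dots,M^{(n)}$. Then $[h_n]$ is an embedding, and it defines a model isomorphic to some $M^{(i)}$. By Lemma \ref{l:lift}, almost every $h_n$ has an admissible extension to $M^{(i)}$, a contradiction. So for some $p$, every homomorphism that kills no element of $F=F_p$ extends admissibly to one of $M^{(1)},\dots,M^{(p)}$.

Let $(M,\eta)$ be any model, and write $\eta=[h_n]$. Almost all $h_n$ extend admissibly to the same $M^{(i)}$, with $i\le p$. By Lemmas \ref{l:lift} and \ref{l:adm}, these extensions define a morphism $M^{(i)}\to M$.

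Choose a minimal subfamily $M_1,\dots,M_r$ of $M^{(1)},\dots,M^{(p)}$ from which every model receives a morphism. It still has the extension property for $F$. Given a morphism $M\to M_i$, there is a morphism $M_j\to M$ for some $j$, and $j=i$ by minimality. By uniqueness of morphisms the two are mutually inverse. So each $M_i$ is maximal, and clearly every maximal model is isomorphic to some $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family} and of Theorem \ref{t:main}(1)--(3)]
The group $\Aut(L)$ permutes the finitely many isomorphism classes of maximal models by $(M,\eta)\mapsto(M,\eta\circ\alpha)$. Let $\Aut_0(L)$ be the kernel of this action. For $\alpha\in\Aut_0(L)$, let $\Phi_i(\alpha)$ be the unique isomorphism $(M_i,\eta_i)\to(M_i,\eta_i\circ\alpha)$. Then $\Phi_i(\alpha)\circ\eta_i=\eta_i\circ\alpha$, and uniqueness shows that $\Phi_i\co\Aut_0(L)\to\Aut(M_i)$ is a homomorphism. With Theorem \ref{t:universal}, this proves Theorem \ref{t:family}.

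For Theorem \ref{t:main}, take $M=M_1$ if $L$ is not one-ended. If $L$ is one-ended, take $M$ to be the vertex stabilizer containing $\eta_1(L)$ in a Dunwoody tree for $M_1$. It is the unique maximal finitely generated one-ended subgroup containing $\eta_1(L)$, so it is preserved by every $\Phi_1(\alpha)$. After virtually cyclic groups are discarded from the peripheral structure of $M_1$, the subgroup $M$ is relatively quasiconvex \cite[Proposition 3.4]{GL15}. Hence $M\in\mc R$.
\end{proof}

\section{Modular automorphisms of models}\label{s:mod}

It remains to prove item (4) of Theorem \ref{t:main}. In this section $\Gamma$ is torsion-free. So closed subgroups are full, and the centralizer of a non-trivial element of $\U$ is abelian.

\begin{lemma}\label{l:centralizer}
Let $M$ be a model, let $c\in M\smallsetminus\{1\}$, and let $Z$ be its centralizer in $M$. The inclusion of $M$ extends to an embedding of
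\[M^+=M*_Z(Z\times\langle t\rangle)\]
as a full subgroup of $\U$, all of whose blocks are conjugate in $M^+$ to blocks of $M$.
\end{lemma}
\begin{proof}
Write the inclusion as $[f_n]$, and extend $f_n$ to $M^+$ by $t\mapsto f_n(c)^{N_n}$, for integers $N_n$ to be chosen. An element $y\in M^+$ that is not conjugate into $M$ is conjugate either to $zt^k$, with $z\in Z$ and $k\neq0$, or to $x_1t^{k_1}\cdots x_lt^{k_l}$, with $x_i\in M\smallsetminus Z$ and $k_i\ne0$. For almost all $n$, the element $f_n(c)$ is non-trivial and commutes with no $f_n(x_i)$. For such $n$, the stable translation length of $f_n(y)$ tends to infinity with $N_n$, because the corresponding periodic path is a uniform quasigeodesic \cite[\S2]{Ols}. Since $M^+$ is countable, we can choose the $N_n$ so that these lengths tend to infinity along $\omega$ for every such $y$.

Then $[f_n]$ is injective, and no such $y$ maps into a piece. So every element of a block of $M^+$ is elliptic in the Bass--Serre tree. By Serre's lemma, two non-commuting elements of the block fix a common vertex, which is unique, and every other element of the block fixes it too. The block is therefore conjugate into $M$, and so it is a piece.
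\end{proof}

\begin{proposition}\label{p:mod}
Let $(M,\eta)$ be a maximal model of $L$, and let $\tau\in\Mod(L)$. There is an isomorphism $\psi\co(M,\eta)\to(M,\eta\circ\tau)$. If $L$ is one-ended and $M_0$ is the one-ended free factor of $M$ containing $\eta(L)$, then $\psi|_{M_0}\in\Mod(M_0)$.
\end{proposition}
\begin{proof}
It suffices to treat generators of $\Mod(L)$, and inner automorphisms are clear. A local automorphism at an abelian vertex group $W$ fixes the smallest direct factor containing the incident edge groups. The group of local automorphisms is therefore generated by those of the form
\[y\mapsto yc^{\lambda(y)},\qquad g_e=c^{k_e},\]
where $c\in W\smallsetminus\{1\}$, the $k_e$ are integers, and $\lambda\co W\to\Z$ is a homomorphism that kills the incident edge groups. Let $\tau$ be the natural extension of one of these. We identify $L$ with $\eta(L)$.

Form $M^+$ as in Lemma \ref{l:centralizer}. For $i=0,1$, let $r_i\co M^+\to M$ be the retraction with $r_i(t)=c^i$. It is admissible by that lemma. Using $t$ in place of $c$ in the rule that defines $\tau$ gives a homomorphism $\eta'\co L\to M^+$ with $r_0\eta'=\eta$ and $r_1\eta'=\eta\tau$. In particular $\eta'$ is injective. The hull $M'$ of $\eta'(L)$ lies in the full subgroup $M^+$, so we have morphisms
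\[(M,\eta)\xleftarrow{\ r_0\ }(M',\eta')\xrightarrow{\ r_1\ }(M,\eta\tau).\]
Both targets are maximal, so both are isomorphisms. Let $\sigma\co M\to M'$ be the inverse of the first, and put $\psi=r_1\sigma$.

Now suppose that $L$ is one-ended. Then $M_0$ is malnormal in $M$, and $\psi(M_0)=M_0$. If $M_0$ is abelian then all of its automorphisms are modular, so assume that it is not. Let $M_0$ act through $\sigma$ on the Bass--Serre tree of $M^+$, with minimal subtree $S$. For a vertex $u=yM$, the element $\kappa(u)=r_1(y)r_0(y)^{-1}$ of $M$ is well defined, and
\begin{equation}\label{e:kappa}
\kappa(xu)=\psi(x)\kappa(u)x^{-1}\qquad\text{for all }x\in M_0.
\end{equation}

Let $w=y(Z\times\langle t\rangle)$ be a vertex of $S$, and put $Z_w=r_0(y)Zr_0(y)^{-1}$. The stabilizer of $w$ in $M_0$ lies in $Z_w$, and it is non-trivial because $M_0$ is one-ended. By malnormality $Z_w\le M_0$. Since $Z\times\langle t\rangle$ is maximal abelian in $M^+$, all of $Z_w$ fixes $w$. For neighbours $u=yM$ and $u'=yt^kM$ of $w$, we have
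\[\kappa(u)^{-1}\kappa(u')=r_0(y)c^kr_0(y)^{-1}\in Z_w.\]
So the values of $\kappa$ on $S$ lie in one coset $\kappa(u)M_0$. By \eqref{e:kappa}, $\kappa(u)^{-1}$ conjugates $\psi(M_0)=M_0$ into $M_0$, and hence all these values lie in $M_0$.

If $S$ is a point, then \eqref{e:kappa} shows that $\psi|_{M_0}$ is inner. Otherwise, give each edge of $S$ the value of $\kappa$ at its endpoint of the form $yM$. By Lemma \ref{l:kappa}, $\psi|_{M_0}$ is the product of an inner automorphism and natural extensions at abelian vertices. So it is modular.
\end{proof}

Proposition \ref{p:mod} shows that $\Mod(L)\le\Aut_0(L)$ and that $\psi=\Phi_1(\tau)$ when $M=M_1$. This completes the proof of Theorem \ref{t:main}.

The proofs of Lemma \ref{l:minimal} and Theorem \ref{t:universal} are not effective. We do not know whether the maximal models can be computed, and we have not extended the enumeration in \cite[\S8]{GW} to groups with torsion.

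\end{document}
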